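\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Typical dimension of difference-differential systems]{Bounds for the typical dimension of difference and difference-differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H10, 12H05, 14Q20}
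\keywords{Dimension polynomial, typical dimension, partial difference equations, elimination}

\begin{document}

\begin{abstract}
Consider a polynomial system of order $r$ in $n$ unknowns over a field with $m$ commuting operators, each a derivation or an automorphism. We prove that the typical dimension of every prime component is bounded by a primitive recursive function of $r$, $m$ and $n$, whatever the degrees and the number of the equations. This solves Kolchin's problem on typical dimension for partial difference equations in every characteristic, and for difference-differential equations in characteristic zero. We also obtain an elimination theorem with an order bound linear in $r$. The known method for derivations bounds the order of a characteristic set, and no such bound exists in the presence of automorphisms. Instead, we deform the generic solution, and show that functions which are independent up to a computable order are independent to all orders.
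\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dimension polynomials measure how much freedom a system of equations leaves to its solutions. Kolchin introduced them for differential equations \cite{Kolchin}. Their counterparts for difference and difference-differential equations were developed by Levin and others \cite{KLMP,Levin}, and are used, for instance, to compare finite difference schemes by their strength in the sense of Einstein \cite{DL}.

Let $K$ be a field with commuting operators $\Delta=\{\partial_1,\dots,\partial_m\}$, each a derivation or an automorphism. If a derivation is present we assume that $K$ has characteristic zero; otherwise the characteristic is arbitrary. Let $\Theta$ be the monoid of formal products $\theta=\partial_1^{u_1}\cdots\partial_m^{u_m}$, where $u_k\in\N$ for a derivation and $u_k\in\Z$ for an automorphism. Put $\ord\theta=\sum|u_k|$ and
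$$K\{x\}=K[\theta x_i:\theta\in\Theta,\ 1\le i\le n].$$
A \emph{prime component} of $\Sigma\subseteq K\{x\}$ is a minimal element $\PP$ of the set of $\Theta$-stable prime ideals containing $\Sigma$. Its generic point $a$ is the image of $x$ in $K\{x\}/\PP$. For large $s$, the transcendence degree of $K(\theta a:\ord\theta\le s)$ over $K$ is given by a numerical polynomial
$$\omega_\PP(s)=\sum_{i=0}^\tau c_i\binom{s+i}{i}.$$
Its degree $\tau$ is the \emph{type} of $\PP$, and $c_\tau$ is the \emph{typical dimension}. (We put $\tau=c_0=0$ if $\omega_\PP=0$. For automorphisms it is also common to divide $c_\tau$ by $2^\tau$.) Up to normalization, $c_\tau$ counts the arbitrary functions of $\tau$ variables in the generic solution.

\begin{example}\label{ex:power}
Let $K=\Q$ and let all the operators be automorphisms $\sigma_1,\dots,\sigma_m$. The linear system $(\sigma_1-1)^rx=\dots=(\sigma_m-1)^rx=0$ has one prime component. Its type is zero and its typical dimension is $r^m$.
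\end{example}

Kolchin raised the following problem for derivations \cite[Chapter IV, \S17]{Kolchin}. It asks for a B\'ezout theorem in which the order plays the part of the degree.

\begin{question}\label{q:main}
Is the typical dimension of the prime components of a system of order at most $r$ bounded by a computable function of $r$, $m$ and $n$ alone?
\end{question}

For one operator the answer is classical \cite{Ritt,Cohn}. For several derivations, Kolchin treated the types $\tau\ge m-1$. Bounds for linear systems were given by Grigoriev \cite{Gri} and Kondratieva \cite{Kon1,Kon2}. The general differential case was settled by Le\'on S\'anchez \cite{LS}, with bounds built from the Ackermann function. That proof rests on the realization theorem for differential kernels of Gustavson and Le\'on S\'anchez \cite{GL}, which refines work of Pierce \cite{Pierce}, and on the resulting bound for the order of a characteristic set.

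As far as we know, Question \ref{q:main} has remained open for nonlinear systems with several operators as soon as one of them is an automorphism. The two tools just mentioned are then unavailable.

\begin{example}\label{ex:fail}
For a positive integer $N$, consider over $\Q$ the first order system
$$\sigma_1x_1=x_1+1,\qquad x_2^2=x_1,\qquad x_3^2=x_1+N.$$
In any solution $x_1$ is transcendental, so the elements $x_1+u$, $u\in\Z$, are independent modulo squares in $\Q(x_1)$. Hence there are exactly two components, given by $x_3=\pm\sigma_1^Nx_2$, and they contain the same polynomials of order less than $N/2$. The order needed to describe a component is therefore unbounded, even for fixed order and degree.

Now add a second automorphism and the equations
$$\sigma_2x_1=x_1,\qquad\sigma_2x_2=x_2,\qquad\sigma_2x_3=-x_3.$$
For $2s<N$, the field generated by $x_1$ and the square roots of $x_1+u$ and $x_1+N+u$, $|u|\le s$, carries the required commuting partial isomorphisms. So the system has a kernel of length $s$. Yet it has no solution in a field, because $x_3=\pm\sigma_1^Nx_2$ forces $\sigma_2x_3=x_3$.
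\end{example}

Obstructions of this kind also underlie Hrushovski's theorem that fields with two commuting automorphisms have no model companion (see \cite{Kikyo}). Nevertheless, Question \ref{q:main} has a positive answer, and the Ackermann function is not needed. Let $T(X)=2^{X^5}$, and let $T^k$ be its $k$-th iterate. Throughout, $r,m,n\ge1$.

\begin{theorem}\label{thm:intro}
If $\Sigma\subseteq K\{x_1,\dots,x_n\}$ has order at most $r$ and $\PP$ is a prime component of type $\tau$, then
$$c_\tau\le 2^\tau\binom m\tau\,T^{m-\tau}(m+n+r+1).$$
\end{theorem}

Thus the bound is primitive recursive, and it is elementary in each fixed codimension $m-\tau$. The first stage of the proof gives an elimination theorem for components of any type.

\begin{theorem}\label{thm:elim}
Let $\Sigma$ and $\PP$ be as above, and let $I\subseteq\{1,\dots,n\}$. If $\PP$ contains a nonzero element of $K\{x_i:i\in I\}$, then it contains one of order less than $mr(7m^2n)^{n+1}$.
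\end{theorem}

We do not claim that these bounds are sharp. For derivations alone and small $m$ those of \cite{LS} are better, and that paper also bounds the lower coefficients of $\omega_\PP$, which we do not treat.

The idea of the proof is as follows. Suppose that some coordinates of $a$ are independent, with respect to a subset of the operators, up to a high order, while the other coordinates depend on them at a much lower order. We perturb the independent coordinates generically and solve for the others. A count of transcendence degrees shows that all compatibility conditions, and all the equations of $\Sigma$, survive the perturbation. By minimality of $\PP$ the perturbed solution is again a generic point of $\PP$, so the chosen coordinates were independent to all orders. Since we work infinitesimally close to an existing solution, the obstructions of Example \ref{ex:fail} do not arise.

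Several ingredients come from earlier work. Using minimality once a gap in the orders of the relations has been found is the strategy of \cite{GL,LS}, and the search for such gaps goes back to \cite{Pierce}. Our gap condition differs in that it ignores all relations of lower type; this is what makes the bound primitive recursive. Automorphisms that rescale a valuation appear in \cite{Hru,Pal}, and for derivations we use the classical WKB ansatz.

Section \ref{sec:pre} contains the counting lemmas. Section \ref{sec:ring} constructs the ring in which we deform, and Section \ref{sec:gap} proves the gap theorem. The bounds are derived in Section \ref{sec:main} and put in closed form in Section \ref{sec:comp}.

\section{Notation and preliminaries}\label{sec:pre}

We identify $\Theta$ with a subset of $\Z^m$ and write $<$ for the lexicographic order, which is compatible with multiplication. We write $\theta'\preceq\theta$ if $\theta$ is $\theta'$ times a (possibly empty) product of derivations; this implies $\theta'\le\theta$. A $\Delta$-field is a field with operators as in the introduction. In this section all elements lie in a $\Delta$-field extending $K$.

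\begin{lemma}\label{lem:prop}
If $z$ is algebraic over $K(Y)$, then $\theta z$ is algebraic over $K(\theta'Y:\theta'\preceq\theta)$.
\end{lemma}

\begin{proof}
For an automorphism this is clear. For a derivation $\delta$ the characteristic is zero, and differentiating the minimal polynomial of $z$ gives $\delta z\in K(Y,\delta Y,z)$. The general case follows by induction on $\ord\theta$.
\end{proof}

We recall the usual description of $\omega_\PP$. Let $\Delta'$ consist of $\Delta$ and the formal inverses of its automorphisms. Each $\xi\in\N^{\Delta'}$ defines an element $\partial^\xi\in\Theta$. Rank the pairs $(\xi,i)$ lexicographically by $(|\xi|,i,\xi)$, and call $(\xi,i)$ a \emph{leader} if $\partial^\xi a_i$ is algebraic over the field generated over $K$ by the elements of lower rank. The non-leaders with $|\xi|\le s$ index a transcendence basis of $K(\theta a:\ord\theta\le s)$. By Lemma \ref{lem:prop} the set of leaders is stable under adding elements of $\N^{\Delta'}$. Its complement, like the set of monomials outside any monomial ideal, is therefore a finite disjoint union of \emph{cones} $(\xi+\N^I)\times\{i\}$ with $I\subseteq\Delta'$. Such a cone contributes $\binom{s-|\xi|+|I|}{|I|}$ to $\omega_\PP(s)$. Hence
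\begin{equation}\label{eq:cones}
c_\tau\text{ is the number of cones with }|I|=\tau.
\end{equation}

Fix $J\subseteq\{1,\dots,m\}$ and put $j=|J|$. Let $\Theta_J$ consist of the elements of $\Theta$ whose exponents vanish outside $J$. A \emph{$J$-polynomial} in $Z_1,\dots,Z_d$ is a polynomial in the variables $\theta Z_l$, $\theta\in\Theta_J$. We set
\begin{align*}
B(N)=B_J(N)&=\{\theta\in\Theta_J:\ 0\le u_k<N\text{ for all }k\in J\},\\
W_s&=\{\eta\in\Theta_{\{1,\dots,m\}\setminus J}:\ \ord\eta\le s\},\\
A_s&=(\eta a_i:\ \eta\in W_s,\ 1\le i\le n).
\end{align*}
Thus $|B(N)|=N^j$ and $|W_s|\le(2s+1)^{m-j}$. For a tuple $y$ we write $B(N)y$ for the family of all $\theta y_l$ with $\theta\in B(N)$.

\begin{definition}
A tuple $y$ is \emph{$N$-free} (for $J$) if the family $B(N)y$ is algebraically independent over $K$. It is \emph{free} if it is $N$-free for all $N$. An element $z$ is \emph{$N$-bound over} a tuple $Y$ if, for some $\theta_0\in B(N)$, the element $\theta_0z$ is algebraic over
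$$K\bigl(B(N)Y,\ \theta z:\theta\in B(N),\ \theta<\theta_0\bigr).$$
\end{definition}

If $y$ is $N$-free and $(y,z)$ is not, then $z$ is $N$-bound over $y$.

\begin{lemma}\label{lem:count}
Suppose $j\ge1$ and $z$ is $N$-bound over $Y$.
\begin{enumerate}
\item For $M\ge N$, the family $B(M)z$ has transcendence degree at most $jNM^{j-1}$ over $K(B(M)Y)$.
\item For $\eta\in W_s$, the element $\eta z$ is $N$-bound over the tuple formed by the $\eta'Y$ with $\eta'\preceq\eta$ and the $\eta'z$ with $\eta'\prec\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_0$ be as in the definition. For $\eta\in B(M-N+1)$, Lemma \ref{lem:prop} shows that $\eta\theta_0z$ is algebraic over $K(B(M)Y)$ and the $\theta z$ with $\theta\in B(M)$, $\theta<\eta\theta_0$. So the transcendence degree in (1) is at most $M^j-(M-N+1)^j\le jNM^{j-1}$. For (2), apply Lemma \ref{lem:prop} to $\theta_0z$ with the given $\eta\in W_s$.
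\end{proof}

The next lemma turns relations in $j+1$ operators into a bound on the number of free functions of $j$ variables.

\begin{lemma}\label{lem:rank}
Let $h\ge1$. Suppose that for every $k\notin J$ and every $i$, the element $a_i$ is not $h$-free for $J\cup\{k\}$. Then, for all $N$ and $s$,
$$\trdeg_KK(B(N)A_s)\le nh^{m-j}N^j+2jnh(2s+1)^{m-j}N^{j-1}.$$
\end{lemma}

\begin{proof}
Let $C\subseteq\Theta$ be the box given by $0\le u_k<N$ for $k\in J$ and $|u_k|\le s$ for $k\notin J$. Fix $i$. Call $\theta\in C$ redundant if $\theta a_i$ is algebraic over $K(\theta'a_i:\theta'\in C,\ \theta'<\theta)$.

For $k\notin J$ put $B_k=B_{J\cup\{k\}}(h)$. By hypothesis there is $\theta_k\in B_k$ such that $\theta_ka_i$ is algebraic over $K(\theta a_i:\theta\in B_k,\ \theta<\theta_k)$. Since $C$ is downward closed for $\preceq$, Lemma \ref{lem:prop} shows that $\eta\theta_k$ is redundant whenever $\eta\in\Theta$ and $\eta B_k\subseteq C$. An element of $C$ has this form provided that its exponents indexed by $J$ lie in $[h,N-h)$ and its $k$-th exponent avoids a fixed set of at most $h-1$ values at the ends of its range.

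So a non-redundant element either has an exponent indexed by $J$ outside $[h,N-h)$, or has an exceptional $k$-th exponent for every $k\notin J$. There are at most $2jhN^{j-1}(2s+1)^{m-j}$ elements of the first kind and $h^{m-j}N^j$ of the second. Summing over $i$ gives the result.
\end{proof}

\section{A ring of deformations}\label{sec:ring}

In this section $L$ is a perfect $\Delta$-field extending $K$, and $J$ is nonempty. We first construct a space in which all nontrivial linear $J$-equations over $L$ can be solved, although no nonzero element satisfies a $J$-equation over $L$.

\begin{proposition}\label{prop:series}
There are a perfect $\Delta$-field $E\supseteq L$ and a nonzero $L$-subspace $\fa\subseteq E$ with the following properties. The space $\fa$ is closed under products, under $\Theta$, and under $p$-th roots in characteristic $p>0$. Moreover:
\begin{enumerate}
\item every nonzero finite sum $D=\sum_{\theta\in\Theta_J}f_\theta\theta$, with $f_\theta\in L$, maps $\fa$ onto $\fa$;
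\item for every nonzero $g\in\fa$, the elements $\theta g$, $\theta\in\Theta_J$, are algebraically independent over $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the elements of $\Theta_J$ as $\delta^\alpha\sigma^u$, separating the derivations from the automorphisms. Attach algebraically independent positive real numbers $\lambda_k$ to the automorphisms $\partial_k$ with $k\in J$, and put $\lambda_k=1$ for the other automorphisms. Let $\Gamma\subset\mathbb R$ be the $\Q$-vector space with basis the monomials $\lambda^u$.

In positive characteristic put $L'=L$. In characteristic zero adjoin indeterminates $\theta S$, $\theta\in\Theta_J$, on which $\Theta_J$ acts in the obvious way. The remaining automorphisms fix them and the remaining derivations kill them. Put
$$L'=L(\theta S:\theta\in\Theta_J)((\mu^{-1})),$$
with all operators acting on the coefficients of the Laurent series. For $\gamma=\sum\gamma_u\lambda^u\in\Gamma$ let $S_\gamma=\sum\gamma_u\sigma^uS$. The monoid algebra $\Q[\Theta_J]$ is a domain, so
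\begin{equation}\label{eq:S}
\text{for $\gamma\ne0$, the $\theta S_\gamma$ $(\theta\in\Theta_J)$ are algebraically independent over $L$.}
\end{equation}

Let $E=L'((t^\Gamma))$ be the field of Hahn series, and let $\fa$ consist of the series of positive $t$-adic valuation. Define the operators termwise: for $f\in L'$,
$$\partial_k(ft^\gamma)=\begin{cases}\partial_k(f)\,t^{\lambda_k\gamma}&\text{if $\partial_k$ is an automorphism,}\\ (\partial_kf+\mu f\,\partial_kS_\gamma)\,t^\gamma&\text{if $\partial_k$ is a derivation.}\end{cases}$$
In characteristic zero this says that $t^\gamma$ behaves like $\exp(\mu S_\gamma)$. The map $\gamma\mapsto S_\gamma$ is additive, and $\partial_kS_\gamma=S_{\lambda_k\gamma}$ for every automorphism $\partial_k$. Hence these operators are commuting automorphisms and derivations. The field $E$ is perfect, and $\fa$ has the stated closure properties.

(1) Write $D=\sum_uD_u\sigma^u$ with nonzero differential operators $D_u$, and let $u_0$ minimize $\lambda^u$. We claim that $D_{u_0}$ is bijective on $L't^\gamma$ for each $\gamma>0$. This is clear if it has order zero. If it has order $s>0$, it acts on the coefficient of $t^\gamma$ as
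$$\mu^s\chi+\sum_{i<s}\mu^iD'_i,$$
where the operators $D'_i$ do not raise the degree in $\mu$, and $\chi$ is the principal symbol of $D_{u_0}$ evaluated at the first derivatives of $S_\gamma$. By \eqref{eq:S} we have $\chi\neq0$, so a geometric series in $\mu^{-1}$ gives the inverse. Thus $D_{u_0}$ is a bijection of $\fa$ preserving the valuation.

It follows that $D=D_{u_0}\sigma^{u_0}(1-G)$ on $\fa$, where $G$ is additive and multiplies valuations by at least a fixed factor greater than one. The series $\sum_iG^i$ converges at every element of $\fa$ and inverts $1-G$.

(2) Let $ft^\gamma$ be the leading term of $g$, and let $\Psi(Z)$ be a nonzero $J$-polynomial over $L$. Write $\Psi=\sum_\nu\Psi_\nu$, where, for each $u$, the polynomial $\Psi_\nu$ is homogeneous of degree $\nu_u$ in the variables $\delta^\alpha\sigma^uZ$. Then $\Psi_\nu(g)$ has valuation at least $\gamma\sum\nu_u\lambda^u$, and its term with this exponent is $\Psi_\nu(ft^\gamma)$. These exponents are distinct for distinct $\nu$. So it suffices to prove that $\Psi_\nu(ft^\gamma)\ne0$ when $\Psi_\nu\neq0$.

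If $J$ indexes no derivation, then $\Psi_\nu$ is a monomial and we are done. Otherwise recall that, for $\alpha\ne0$, the quotient $\delta^\alpha Z/Z$ equals $\delta^\alpha\log Z$ plus a polynomial in logarithmic derivatives of lower order. This change of variables is triangular. Hence
$$\Psi_\nu(Z)=\prod_u(\sigma^uZ)^{\nu_u}\cdot\Phi\bigl(\delta^\alpha\log\sigma^uZ:\alpha\ne0\bigr)$$
with $\Phi$ a nonzero polynomial over $L$. At $Z=ft^\gamma$, the element $\delta^\alpha\log\sigma^uZ$ is $\mu\,\delta^\alpha\sigma^uS_\gamma$ plus terms of degree at most zero in $\mu$. By \eqref{eq:S}, the coefficient of $\mu^{\deg\Phi}$ in the value of $\Phi$ is nonzero.
\end{proof}

We now pass to a universal element of $\fa^d$, for a given $d\ge1$. This will allow us to change the action of the operators outside $J$.

Let $F$ be the prime field, and choose an $F$-basis $\mathcal B$ of $\fa^d$. Take indeterminates $X_b$, $b\in\mathcal B$. Let $R_0$ be the ring of all formal sums of monomials in the $X_b$ whose constant term lies in $L$ and whose other coefficients lie in $\fa$. It is a domain, as one sees by setting all but finitely many variables to zero. In characteristic zero put $R=R_0$. In characteristic $p$ let $R$ be the perfect closure of $R_0$. Its elements are the sums of the same kind in the variables $X_b^{1/q}$, for some power $q$ of $p$. In characteristic zero we read $q=1$ throughout.

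Let $\fm\subset R$ be the ideal of series with zero constant term. We let $\Theta_J$ act on $R$ coefficientwise, and we put
$$v=(v_1,\dots,v_d)=\sum_{b\in\mathcal B}X_b\,b\in\fm^d.$$

\begin{lemma}\label{lem:nonzero}
\begin{enumerate}
\item Let $\Psi(Z)$ be a nonzero $J$-polynomial over $R$ whose nonzero coefficients all lie outside $\fm$. Then $\Psi(g)\ne0$ for every nonzero $g\in\fm$.
\item The elements $\theta v_l$, for $\theta\in\Theta_J$ and $1\le l\le d$, are algebraically independent over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set all but finitely many $X_b$ to zero, keeping $g$ nonzero. Order the monomials by degree and then lexicographically, and let $g_ww$ be the least term of $g$. Let $\nu$ be the least degree of a term of $\Psi$, and let $\bar\Psi_\nu\ne0$ be the reduction modulo $\fm$ of the part of degree $\nu$. The coefficient of $w^\nu$ in $\Psi(g)$ is $\bar\Psi_\nu(g_w)$, which is nonzero by Proposition \ref{prop:series}(2).

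(2) Suppose a nonzero $J$-polynomial $\Psi$ over $L$ vanishes at $v$. Setting almost all $X_b$ to zero and then giving the others values in $F$, we see that $\Psi$ vanishes on $\fa^d$. Take $0\ne g\in\fa$ and $k\in J$. For large $s$, evaluation at $(\partial_k^sg,\partial_k^{2s}g,\dots,\partial_k^{ds}g)$ sends the variables occurring in $\Psi$ to distinct elements $\theta g$. This contradicts Proposition \ref{prop:series}(2).
\end{proof}

\begin{lemma}\label{lem:lift}
Let $y\in L^d$ and $z\in L$. If $y$ is $N$-free and $(y,z)$ is not, then there is $\tilde z\in z+\fm$ such that $(y+v,\tilde z)$ is not $N$-free.
\end{lemma}

\begin{proof}
Consider the nonzero polynomials $\Psi$ over $K$ in the variables $B(N)(Y,Z)$ that vanish at $(y,z^q)$ for some $q$. Choose $\Psi$ and $q$ so that the total degree in the variables $\theta Z$ is least. This degree is positive because $y$ is $N$-free.

Some derivative $\partial\Psi/\partial(\theta Z)$ is a nonzero polynomial. Otherwise the characteristic would be $p>0$, all operators would be automorphisms, and we could lower the degree by replacing $q$ with $pq$. By minimality this derivative does not vanish at $(y,z^q)$. Thus
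$$D=\sum_\theta\frac{\partial\Psi}{\partial(\theta Z)}(y,z^q)\,\theta$$
is a nonzero operator over $L$.

We solve $\Psi(y+v,\ z^q+\sum_{w\ne1}z_ww)=0$ in $R_0$ by induction on the degree of the monomial $w$. The constant term vanishes. The coefficient of $w$ is $Dz_w$ plus an element of $\fa$ determined by the $z_{w'}$ with $w'$ a proper divisor of $w$. Proposition \ref{prop:series}(1) provides $z_w\in\fa$. Let $\tilde z$ be the $q$-th root of this solution.
\end{proof}

The operators outside $J$ can be extended to $R$ with prescribed values on $v$.

\begin{lemma}\label{lem:ops}
Let $\partial$ be an operator $\partial_k$ with $k\notin J$, or the inverse of such an automorphism, and let $\varphi\in\fm^d$. There is a map $\rho=\rho(\partial,\varphi):R\to R$, which is a derivation or a ring endomorphism according to the kind of $\partial$, such that $\rho$ extends $\partial|_L$, commutes with $\Theta_J$, preserves $\fm$, and sends $v$ to $\varphi$. These maps can be chosen so that, for any two of them:
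\begin{enumerate}
\item if $\rho\rho'v=\rho'\rho v$, then $\rho\rho'=\rho'\rho$;
\item if $\rho$ and $\rho'$ are attached to an automorphism and its formal inverse, in either order, and $\rho\rho'v=v$, then $\rho\rho'$ is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand the coefficients of an element of $\fm^d$ in the basis $\mathcal B$. This writes it uniquely as $\sum_b\psi_b\,b$, where the $\psi_b$ are series over $F$ in the variables $X^{1/q}$, for one $q$, without constant term, and each monomial occurs in only finitely many $\psi_b$.

For such a family, the substitution $X_b\mapsto\psi_b$ is defined on $R_0$. Indeed, a monomial has finitely many divisors, so each coefficient of the result is a finite $F$-linear combination of coefficients of the argument. The substitution extends uniquely to $R$. In characteristic zero the vector field $\sum_b\psi_b\,\partial/\partial X_b$ is defined for the same reason. Both maps preserve $\fm$, commute with formal sums and with all coefficientwise operators, and send $v$ to $\sum_b\psi_bb$.

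Let $\hat\partial$ denote the coefficientwise action of $\partial$. If $\partial$ is an automorphism, put $\rho=\hat\partial\,U$, where $U$ is the substitution with $Uv=\hat\partial^{-1}\varphi$. If $\partial$ is a derivation, put $\rho=\hat\partial+U$, where $U$ is the vector field with $Uv=\varphi-\hat\partial v$. This gives the first assertion.

For (1), in each case $\rho\rho'-\rho'\rho$ is the composite of $UU'-U'U$ with a coefficientwise automorphism. So the hypothesis gives $\sum_b(UU'-U'U)(X_b)\,b=0$. The series $(UU'-U'U)(X_b)$ have coefficients in $F$, hence all vanish. Now $UU'$ and $U'U$ are two substitutions, or two derivations along the same substitution, or else their difference is a derivation. In every case they agree on all monomials, and hence on $R$. For (2), the map $\rho\rho'=UU'$ is a substitution fixing $v$, so it fixes every $X_b$.
\end{proof}

\section{A gap theorem for prime components}\label{sec:gap}

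From now on $\Sigma$ has order at most $r$, $\PP$ is a prime component of $\Sigma$, and $a$ is its generic point. The following is the only place where the minimality of $\PP$ is used.

\begin{theorem}\label{thm:gap}
Let $J$ be nonempty, let $i\ge0$, and let $y$ be a subtuple of $A_i$ of length $d\geq1$. Put
$$s=\max(r,i),\qquad \ell=3\,\bigl(n+2(m-j)d\bigr)\,|W_s|.$$
Let $N\ge r$ and $M>j(\ell+3)N$. Suppose that
\begin{enumerate}
\item[(a)] $y$ is $M$-free, and
\item[(b)] $(y,z)$ is not $N$-free for any entry $z$ of $A_{i+1}$.
\end{enumerate}
Then $y$ is free.
\end{theorem}

\begin{proof}
Let $L$ be the perfect closure of the fraction field of $K\{x\}/\PP$. The operators extend to $L$. Take $R$, $\fm$ and $v$ as in Section \ref{sec:ring}, and put $\tilde y=y+v$. By Lemma \ref{lem:nonzero}(2), $\tilde y$ is free.

Call a finite list of elements of $R$ a \emph{chain} if each entry is $N$-bound over $\tilde y$ together with the preceding entries.

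\medskip
\noindent\textbf{Step 1: rigidity.} \emph{If $\CC$ is a chain of length at most $\ell$, then}
\begin{equation}\label{eq:rigid}
\fm\cap K[B(3N)\tilde y,\ B(3N)\CC]=0.
\end{equation}
Let $g$ lie in this intersection. The elements $\theta g$ with $\theta\in B(M-3N+1)$ belong to $K[B(M)\tilde y,B(M)\CC]$. By Lemma \ref{lem:count}(1), applied to the entries of $\CC$ in turn, the family $B(M)\CC$ has transcendence degree at most $\ell jNM^{j-1}$ over $K(B(M)\tilde y)$. On the other hand,
$$(M-3N+1)^j\ge M^j-3jNM^{j-1}>\ell jNM^{j-1}.$$
So $g$ is a zero of a nonzero $J$-polynomial with coefficients in $K[B(M)\tilde y]$. By (a), no nonzero element of $K[B(M)\tilde y]$ lies in $\fm$. Lemma \ref{lem:nonzero}(1) gives $g=0$.

\medskip
\noindent\textbf{Step 2: lifting the point and the operators.} Let $\partial$ range over the operators outside $J$ and the inverses of the automorphisms among them. The entries of $a$ and of each $\partial y$ are entries of $A_{i+1}$. By (b) and Lemma \ref{lem:lift}, each such entry $z$ has a lift $\tilde z\in z+\fm$ for which $(\tilde y,\tilde z)$ is not $N$-free. In particular $\tilde z$ is $N$-bound over $\tilde y$. These lifts form a chain $\CC_0$ of length at most $n+2(m-j)d$.

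Write $\tilde a$ for the lift of $a$. By Lemma \ref{lem:ops}, each $\partial$ has an extension $\rho_\partial$ to $R$ such that $\rho_\partial\tilde y$ is the chosen lift of $\partial y$.

\medskip
\noindent\textbf{Step 3: the lifted automorphisms are invertible.} Let $\rho$ and $\rho'$ be the extensions of an automorphism and of its inverse, in either order. The tuple $\rho\tilde y$ is $N$-free, because its reduction modulo $\fm$ is the image of $y$ under an automorphism in $\Theta$. Applying $\rho$ to a relation on $(\tilde y,\rho'\tilde y_l)$ shows that $(\rho\tilde y,\rho\rho'\tilde y_l)$ is not $N$-free. Hence $(\rho\tilde y,\rho\rho'\tilde y)$ is a chain, of length $2d\le\ell$. The entries of $\rho\rho'\tilde y-\tilde y$ lie in $\fm$, so they vanish by \eqref{eq:rigid}. Thus $\rho\rho'v=v$, and $\rho\rho'$ is the identity by Lemma \ref{lem:ops}(2).

\medskip
\noindent\textbf{Step 4: the lifted operators commute.} Let $\rho$ and $\rho'$ be any two of them. By Step 3, each extends to an automorphism or a derivation of the fraction field of $R$. Apply Lemma \ref{lem:count}(2) to the operators indexed by $J$ together with $\rho$. It shows that, for $z$ in $\CC_0$, the element $\rho z$ is $N$-bound over $(\tilde y,\rho\tilde y,z)$. The same holds for $\rho'$. So $(\CC_0,\rho\CC_0,\rho'\CC_0)$ is a chain of length at most $\ell$, and it contains $\rho\rho'\tilde y$ and $\rho'\rho\tilde y$. These two tuples agree modulo $\fm$, so they are equal by \eqref{eq:rigid}. Since $\rho$ and $\rho'$ commute on $L$, Lemma \ref{lem:ops}(1) gives $\rho\rho'=\rho'\rho$.

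We now have an action of all of $\Theta$ on $R$ which extends the action on $L$ and preserves $\fm$.

\medskip
\noindent\textbf{Step 5: $\tilde a$ is a solution.} List the elements $\eta z$, for $\eta\in W_s$ and $z$ in $\CC_0$, by increasing $\ord\eta$. This list $\CC$ is a chain of length at most $\ell$. Indeed, by Lemma \ref{lem:count}(2), $\eta z$ is $N$-bound over the $\eta'z$ with $\eta'\prec\eta$ and the $\eta'\tilde y$ with $\eta'\preceq\eta$. The former come earlier in the list. So do the latter when $\eta'\ne1$, since then $\eta'\tilde y=\eta''(\rho_\partial\tilde y)$ for some $\partial$ and some $\eta''$ of order less than $\ord\eta$.

Let $f\in\Sigma$. Then $f(\tilde a)\in\fm$, because $f(a)=0$. Apply to $f(\tilde a)$ the $r$-th power of each automorphism indexed by $J$. As $f$ has order at most $r\le s$, the result lies in $K[B(2r+1)\CC]$, and $2r+1\le3N$. So $f(\tilde a)=0$ by \eqref{eq:rigid}.

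Each entry $y_l$ has the form $\eta a_k$ with $\eta\in W_i\subseteq W_s$. The same reasoning gives
\begin{equation}\label{eq:same}
\eta\tilde a_k=\tilde y_l.
\end{equation}

\medskip
\noindent\textbf{Step 6: conclusion.} Let $\PP'=\{f\in K\{x\}:f(\tilde a)=0\}$. This is a $\Theta$-stable prime ideal containing $\Sigma$. Reduction modulo $\fm$ shows that $\PP'\subseteq\PP$, so $\PP'=\PP$ by minimality. Hence $a\mapsto\tilde a$ defines a $\Theta$-equivariant embedding of $K$-algebras $K\{x\}/\PP\to R$. By \eqref{eq:same} it sends $y$ to $\tilde y$. Since $\tilde y$ is free, so is $y$.
\end{proof}

\section{The main estimates}\label{sec:main}

Define integers by descending recursion. Put $e_m=n$ and, for $j=m,\dots,1$,
\begin{equation}\label{eq:rec}
\kappa_j=7m^2e_j(2e_j+2r+1)^{m-j},\qquad h_j=r\,\kappa_j^{\,e_j+1},\qquad e_{j-1}=n\,h_j^{\,m-j+1}.
\end{equation}

\begin{theorem}\label{thm:main}
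Let $\PP$ have type $\tau$, and let $|J|=j\ge\max(\tau,1)$. Every subtuple of $a$ that is $h_j$-free for $J$ is free for $J$. In particular, if $j>\tau$, then no $a_i$ is $h_j$-free for $J$.
\end{theorem}

\begin{proof}
The second assertion follows from the first, because an element that is free for $J$ forces $\deg\omega_\PP\ge j$. We prove the first by descending induction on $j$. Write $e=e_j$, $\kappa=\kappa_j$ and $\beta=(2e+2r+1)^{m-j}$, so that $\kappa=7m^2e\beta$.

We claim that, for $i\le e$ and $N\ge\kappa$, every $N$-free subtuple of $A_i$ has length at most $e$. For $j=m$ this is trivial, as $A_i=a$. For $j<m$ we have $j+1>\tau$, so by induction the hypothesis of Lemma \ref{lem:rank} holds with $h=h_{j+1}$. Here $nh\le nh^{m-j}=e$. If the subtuple has length $d$, the lemma gives
$$dN^j\le eN^j+2me\beta N^{j-1}<(e+1)N^j,$$
which proves the claim.

Let $a'$ be a nonempty $h_j$-free subtuple of $a$. For $0\le i\le e$ put
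$$N_i=r\,\kappa^{\,e+1-i},$$
and let $d_i$ be the greatest length of an $N_i$-free subtuple of $A_i$ containing $a'$. This is defined because $N_i\le N_0=h_j$. As $i$ increases, $A_i$ grows and $N_i$ decreases. Together with the claim this gives
$$1\le d_0\le d_1\le\dots\le d_e\le e.$$
So $d_i=d_{i+1}$ for some $i<e$. Let $y$ be a subtuple realizing $d_i$. Then $y$ is $N_i$-free, and $(y,z)$ is not $N_{i+1}$-free for any entry $z$ of $A_{i+1}$.

We apply Theorem \ref{thm:gap} with $M=N_i$ and $N=N_{i+1}$. In its notation $|W_s|\le\beta$ and $n+2(m-j)d\le(2m-1)e$. Hence
$$j(\ell+3)\le m\bigl(3(2m-1)e\beta+3\bigr)\le6m^2e\beta<\kappa=M/N.$$
Therefore $y$ is free, and so is its subtuple $a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elim}]
Take $J=\{1,\dots,m\}$. After applying automorphisms to remove negative exponents, the hypothesis says that $(a_i:i\in I)$ is not free. By Theorem \ref{thm:main} it is not $h_m$-free. Finally, $h_m=r(7m^2n)^{n+1}$, and every element of $B(h_m)$ has order less than $mh_m$.
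\end{proof}

\begin{corollary}\label{cor:typical}
If $\PP$ has type $\tau$, then
$$c_\tau\le2^\tau\binom m\tau e_\tau.$$
\end{corollary}

\begin{proof}
We count the cones in \eqref{eq:cones}. The elements indexed by a cone are algebraically independent, so its direction set $I$ cannot contain both an automorphism and its inverse. This leaves at most $2^\tau\binom m\tau$ sets $I$ of size $\tau$. Fix one, let $J$ be the corresponding set of $\tau$ indices, and suppose that $d$ cones have direction set $I$. Let $s$ bound $|\xi|$ at their vertices.

For each $N$, these cones contain $dN^\tau$ points obtained by adding to a vertex an element of $\{0,\dots,N-1\}^I$. The corresponding elements are algebraically independent over $K$. A suitable product of automorphisms indexed by $J$ carries them all into $B_J(N+2s)A_s$.

If $\tau<m$, then Theorem \ref{thm:main} lets us apply Lemma \ref{lem:rank} with $h=h_{\tau+1}$. If $\tau=m$, the lemma applies with $h=1$. In both cases
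$$dN^\tau\le e_\tau(N+2s)^\tau+O(N^{\tau-1}).$$
Letting $N$ tend to infinity gives $d\le e_\tau$.
\end{proof}

\section{Some computations}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Let $j\ge1$ and $X\ge\max(e_j,m,r,4)$; note that $n\le e_j\le X$. From \eqref{eq:rec},
$$\kappa_j\le7X^3(5X)^{X-1}\le(5X)^{X+2},\qquad h_j\le X(5X)^{(X+1)(X+2)},\qquad e_{j-1}\le Xh_j^X.$$
For $X\ge4$ we have $\log_2(5X)\le1.1X$ and $(X+1)(X+2)\le2X^2$. Therefore
$$\log_2e_{j-1}\le(X+1)\log_2X+X(X+1)(X+2)\log_2(5X)\le X^5.$$
Starting from $X=m+n+r+1$, descending induction gives $e_\tau\le T^{m-\tau}(m+n+r+1)$. Now apply Corollary \ref{cor:typical}.
\end{proof}

\begin{example}
In codimension one the recursion gives
$$c_{m-1}\le2^{m-1}mn(7m^2n)^{n+1}\,r,$$
which is linear in the order. For two operators and type zero, put $e=nr(28n)^{n+1}$. Every component of finite transcendence degree then has transcendence degree at most
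$$nr^2\bigl(28e(2e+2r+1)\bigr)^{2e+2}.$$
\end{example}

There is a wide gap between these estimates and the lower bound $r^m$ of Example \ref{ex:power}. The iterated exponential has a single source: in the proof of Theorem \ref{thm:main}, the scale may be multiplied by $\kappa_j$ as many as $e_j$ times before a gap is found. We have not been able to avoid this loss, which leaves the following problem.

\begin{question}
For partial difference equations, is the typical dimension of every prime component bounded by a polynomial in $n$ and $r$ when $m$ is fixed?
\end{question}

\end{document}
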